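\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Minimal volumes from four lines]{Minimal volumes of rank one surfaces\\ from four lines, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J29; Secondary 14J26}
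\keywords{log canonical surfaces, volume}

\begin{abstract}
Alexeev and Liu showed, with the help of a computer, that the volumes of log canonical surfaces of Picard number one built from four lines in the plane have minimum $1/6351$ and smallest accumulation point $1/78$. We give a short proof which needs no computer. It rests on one inequality, which bounds the change of volume when a curve is added to the boundary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a projective log canonical surface with reduced, possibly empty, boundary $B$ and ample $K_X+B$. By \cite{Ale94} the volumes $(K_X+B)^2$ satisfy the descending chain condition, so every class of such pairs has a smallest volume. The smallest known examples \cite{AL19a} come from the following construction, over an algebraically closed field of any characteristic.

\begin{construction}\label{con:main}
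Start with four general lines in $\bP^2$ and repeatedly blow up nodes of their reduced total transform, obtaining $f\colon Y\to\bP^2$. The components of the total transform are the \emph{visible curves}. Let $g\colon Y\to X$ contract some of them, with $X$ normal and projective. The other visible curves, and their images $B_k$, are the \emph{survivors}. We only consider the case of Picard rank one, in which there are four survivors.
\end{construction}

Call $(X,B)$ \emph{admissible} if $X$ is as above, $B$ is a possibly empty sum of distinct survivors, the pair is log canonical, and $K_X+B$ is ample. Alexeev and Liu \cite{AL19c} found a determinantal formula for $(K_X+B)^2$. They used it to compute the minimum of $K_X^2$ for each of the six possible positions of the survivors, the overall minimum being $\frac1{6351}$. They also showed that $\frac1{78}$ is both the minimum for $B\ne0$ and the smallest limit point of the volumes of admissible pairs. For $B=0$ their proof sorts the surfaces into 85 series, reduces each series to finitely many members, and checks these by computer.

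More recently, J.~Liu and W.~Liu \cite{LL26} proved that $K_X^2\ge\frac1{6351}$ for all complex stable surfaces of rank one. Their proof includes a computer enumeration of baskets of singularities.

Here we prove the results of \cite{AL19c} just listed by hand (Theorems~\ref{thm:formula}, \ref{thm:78}, \ref{thm:min} and~\ref{thm:limit}). We do not treat the more general setting of \cite{LL26}, or the refinement of the bound for $B\neq0$ into thirteen cases in \cite{AL19c}.

The proof is an induction on the number of survivors outside $B$, with successive bounds
\[
1,\quad \tfrac12,\quad \tfrac16,\quad \tfrac1{78},\quad \tfrac1{6351}.
\]
The inductive step is Lemma~\ref{lem:deletion}: if a product of few of the lines is a pluricanonical section, then the volume is not much smaller than the preceding bound. On a surface of very small volume, therefore, no product of at most seven lines is a section. Three such products leave a handful of possibilities for two of the survivors, and a $2\times2$ linear system controls the other two. No determinants of chains or lists of singularities with forks are needed.

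The weight matrices, the six cases, the extremal examples and the lattice argument in Section~\ref{sec:formula} come from \cite{AL19c}, which also uses a weaker form of the monotonicity in Section~\ref{sec:sets}. Our vectors $v$ are the weights of the game in \cite[\S3]{AL19a}. The idea of using a pluricanonical section to compare a volume with that of a pair with larger boundary appears in \cite{AL19b}. Finding monomials by testing successive weight vectors resembles the method of Kreuzer and Skarke \cite{KS97}.

\section{Weight vectors and the formula for $(K_X+B)^2$}
\label{sec:formula}

We index the lines by the letters $x,y,z,t$. Let $\ell_i$ be an equation of the $i$-th line, $L_i\subset Y$ its strict transform, and $H$ the pullback of the class of a line.

\begin{definition}
The \emph{weight vector} $w(F)\in\bZ^4$ of a visible curve $F$ lists its multiplicities in the pullbacks of the four lines. An \emph{edge vector} has two coprime positive entries and two zero entries. We write edge vectors as monomials, so that $x^2y$ means $(2,1,0,0)$.
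\end{definition}

Blowing up a node adds the weight vectors of the two curves through it. Hence the possible $f$-exceptional curves $E_w$ correspond to the edge vectors $w$. If $w=x^ay^b$ and $\xi,\eta$ are local equations of the two lines, then $\ord_w:=\ord_{E_w}$ is the monomial valuation with $\ord_w\xi=a$ and $\ord_w\eta=b$. There are $\rho(Y)+3$ visible curves, and
\begin{equation}\label{eq:relations}
K_Y+\sum_F F\sim H,\qquad \sum_F w_i(F)\,F\sim H\quad(i=x,y,z,t).
\end{equation}
The last four relations present $\Pic Y$ on the generators $H$ and $F$, as one sees by eliminating the $L_i$.

Suppose that $E_w$ lies on $Y$. The strict transform of the germ $\xi^b=\eta^a$ meets $E_w$ once, transversally, and meets no other visible curve. Let $\Theta_w$ be the exceptional part of the pullback of this germ. Then
\begin{equation}\label{eq:theta}
\begin{gathered}
\Theta_w\cdot E_w=-1,\qquad \Theta_w\cdot E_{w'}=0\quad(w'\ne w),\\
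\Theta_w\cdot L_i=w_i,\qquad \Theta_w\cdot\Theta_{w'}=-\langle w,w'\rangle .
\end{gathered}
\end{equation}
Here $\langle w,w'\rangle=\min(w_iw'_j,w_jw'_i)$ for two edge vectors in the same letters $i,j$. For all other pairs of weight vectors we put $\langle w,w'\rangle=0$.

\begin{definition}
Let $W$ be the matrix whose rows are the weight vectors $w^1,\dots,w^4$ of the survivors. Let $\mu_k$ be the determinant of $W$ with its $k$-th row replaced by $\mathbf 1=(1,1,1,1)$. For $B=\sum b_kB_k$ let $c$ be the column with entries $c_k=1-b_k$, and put
\[
\hW=\begin{pmatrix}W&c\\ \mathbf 1&1\end{pmatrix},\qquad
\det\hW=\det(W-c\mathbf 1)=\det W-\sum c_k\mu_k .
\]
Let $\Delta=\det(-F\cdot F')$, where $F,F'$ run over the curves contracted by $g$.
\end{definition}

\begin{theorem}\label{thm:formula}
Let $X$ be as in Construction~\ref{con:main}, and let the $b_k$ be any real numbers. Then $\det W\ne0$. Order the rows so that $\det W>0$, and put $h=g_*H/\det W$. Then $h$ is ample, all $\mu_k$ are positive, and
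\[
h^2=\frac1\Delta,\qquad B_k\equiv\mu_kh,\qquad K_X+B\equiv\det\hW\cdot h .
\]
In particular $(K_X+B)^2=(\det\hW)^2/\Delta$. Moreover,
\[
\Delta=(\det W)^2-\sum_{k,l}\langle w^k,w^l\rangle\,\mu_k\mu_l .
\]
\end{theorem}

\begin{proof}
The class group of $X$ has rank one, so $H_X=g_*H$ and the $B_k$ are ample. The Gram determinant of $H$ and the contracted curves is $\pm\Delta H_X^2\neq0$. By \eqref{eq:relations}, the quotient of the unimodular lattice $\Pic Y$ by these classes is $\bZ^4/W\bZ^4$. Hence $(\det W)^2=\Delta H_X^2$.

Pushing \eqref{eq:relations} forward gives $\sum_kw^k_iB_k\equiv H_X$ for each $i$, and $K_X+B\equiv H_X-\sum c_kB_k$. Cramer's rule gives the classes of $B_k$ and $K_X+B$. Finally,
\[
g^*H_X/H_X^2\equiv H-\sum(\mu_k/\det W)\,\Theta_{w^k},
\]
with the sum over the $f$-exceptional survivors, because both sides have the same degree on $H$ and on every $f$-exceptional curve. Squaring gives the formula for~$\Delta$.
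\end{proof}

\section{Sets of weight vectors and their volumes}
\label{sec:sets}

For $v\in\bQ^4$ and a weight vector $w$ put
\[
|v|=\sum v_i,\qquad \bar w(v)=w\cdot v-|v| .
\]

\begin{definition}
Let $S$ be a finite set of edge vectors, and let $Y$ contain $E_w$ for all $w\in S$. Put
\[
D_S=H-\sum_{w\in S}E_w\sim K_Y+C_S,\qquad \lambda(S)=1/\vol(D_S),
\]
where $C_S$ is the sum of the remaining visible curves. We call $S$ \emph{positive} if there is $n\in\bQ^4_{\ge0}$ with $\bar w(n)>0$ for all $w\in S$.
\end{definition}

The sections of $\nu D_S$ are the forms $\varphi$ of degree $\nu$ on $\bP^2$ with $\ord_w\varphi\ge\nu$ for all $w\in S$. So $\lambda(S)$ does not depend on $Y$, and $\lambda(\emptyset)=1$. We also get the following monotonicity: \emph{if the elements of $S$ are replaced by edge vectors with lower exponents, then $\lambda$ does not decrease.}

Subsets of a positive set are positive. Each element of a positive set has an entry $\ge2$ at some letter $i$ with $n_i>0$, and the sum of any two elements has an entry $\ge3$.

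\begin{lemma}\label{lem:reduction}
Let $(X,B)$ be admissible, and let $S$ be the set of weight vectors of the survivors not in $B$. For each $T\subset S$ there is $v_T\in\bQ^4_{\ge0}$ with $\bar w(v_T)=1$ for $w\in T$ and $\bar w(v_T)=0$ for $w\in S\setminus T$. The set $S$ is a positive set of edge vectors, and $(K_X+B)^2=1/\lambda(S)$.
\end{lemma}

\begin{proof}
Define $D_S$ as above, allowing for the moment that some $E_w$ is one of the $L_i$. Log canonicity says that $D_S\equiv g^*(K_X+B)+Z$ with $Z$ effective and $g$-exceptional. This gives the equality of volumes.

For $v\in\bQ^4$, by \eqref{eq:relations},
\[
\Gamma_v:=\sum_F(w(F)\cdot v)F-|v|\sum_{w\in S}E_w\equiv|v|D_S .
\]
The coefficient of the $k$-th survivor in $\Gamma_v$ is $w^k\cdot v-c_k|v|$. These four linear forms have determinant $\det\hW\ne0$. So we can choose $v=v_T$ such that $g_*\Gamma_v$ is the sum of the survivors in $T$. Then $|v|\ge0$, and $\Gamma_v=g^*g_*\Gamma_v+|v|Z$ is effective. Its coefficient at $L_i$ is $v_i$ or $v_i-|v|$, so $v\ge0$. Taking $T=S$ shows that $S$ contains no unit vector and is positive.
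\end{proof}

\begin{lemma}\label{lem:deletion}
Let $S$ be a finite set of edge vectors, and let $T\subset S$ have $k\ge1$ elements. Let $v\in\bQ^4_{\ge0}$ satisfy $\bar w(v)\ge0$ for $w\in S$ and $\bar w(v)\ge1$ for $w\in T$. Suppose that $|v|\le d$ and $\lambda(S\setminus T)\le\Lambda$, where $\Lambda\ge2/k$ is rational. Then
\[
\lambda(S)\le\Lambda(d+1)^2-\frac{2d^2}{k}.
\]
\end{lemma}

\begin{proof}
The right side increases with $d$, so let $d=|v|$. Fix a rational $\tau\in(0,1)$, and let $\nu$ be large and divisible. Consider the sections $\varphi$ of $\nu D_{S\setminus T}$ with $\ord_w\varphi\ge\tau\nu$ for all $w\in T$. A vector $w\in T$ with exponents $a,b$ imposes at most $\tau^2\nu^2/(2ab)+O(\nu)$ linear conditions, and $ab\ge2$ because $\bar w(v)>0$. The form
\[
\varphi\cdot\prod_i\ell_i^{(1-\tau)\nu v_i}
\]
has degree $\nu'=\nu+(1-\tau)\nu d$. Its order is at least $\nu'$ at each $w\in S\setminus T$, and at least $\tau\nu+(1-\tau)\nu(d+1)=\nu'$ at each $w\in T$. So it is a section of $\nu'D_S$. Counting dimensions,
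\[
\vol(D_S)\ge\frac{1/\Lambda-k\tau^2/2}{(d+1-\tau d)^2}.
\]
Now take $\tau=2d/\big(k\Lambda(d+1)\big)$.
\end{proof}

We need exact values of $\lambda$ for only one kind of set.

\begin{definition}
A set $S$ is \emph{standard} if $S=\{i^{a_i}\sigma(i):i\in I\}$, where $I\subset\{x,y,z,t\}$, each $a_i\ge2$, and $\sigma(i)$ is a letter other than $i$. We write $i\to\sigma(i)$. To such a set we attach the linear system
\begin{equation}\label{eq:system}
N=1+\sum_{i\in I}m_i,\qquad N=a_im_i+\sum_{j\to i}m_j\quad(i\in I).
\end{equation}
Equivalently $mG=(1,\dots,1)$, where $G$ is the square matrix whose rows are the vectors $w-\mathbf 1$, $w\in S$, restricted to the coordinates in $I$.
\end{definition}

The standard sets with four elements are the four-parameter series of \cite{AL19c}. Those in which $\sigma$ is a $4$-cycle go back to \cite{Kol08,HK12}.

\begin{lemma}\label{lem:standard}
A standard set $S$ is positive if and only if \eqref{eq:system} has a positive solution. In that case $\det G>0$, the set $S$ comes from an admissible pair, and
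\[
\lambda(S)=N+\sum m_im_j,
\]
where the sum is over the arrows $i\to j$ such that $j\in I$ and $j\not\to i$.
\end{lemma}

\begin{proof}
A square matrix with nonpositive off-diagonal entries which sends some nonnegative vector to a positive one has positive determinant and nonnegative inverse \cite[Ch.~6, Thm.~2.3]{BP94}. In the definition of positivity we may replace the coordinates of $n$ outside $I$ by zero. So this fact, applied to $G$ and its transpose, gives the equivalence and $\det G>0$.

Take the smallest $Y$ containing the $E_w$, $w\in S$. On it, $L_i$ meets $E_{i^{a_i}\sigma(i)}$ for each $i\in I$. Put
\[
P=NH-\sum_{i\in I}m_i\,\Theta_{i^{a_i}\sigma(i)} .
\]
By \eqref{eq:theta} and \eqref{eq:system}, $P$ is positive on the four curves $E_w$ ($w\in S$) and $L_i$ ($i\notin I$), and zero on the set $\cF$ of the other visible curves. Also $P\cdot D_S=1$. Multiplying the $i$-th equation of \eqref{eq:system} by $m_i$ and adding gives
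\[
N^2-N=\sum a_im_i^2+\sum_{i\to j\in I}m_im_j .
\]
Together with \eqref{eq:theta}, this shows that $P^2$ is the number claimed for $\lambda(S)$.

In particular $P^2>0$. By the Hodge index theorem, the curves orthogonal to $P$ have negative definite intersection matrix. So they are exactly the $\rho(Y)-1$ curves of $\cF$, and they span $P^\perp$. Write
\[
H\equiv NP/P^2-Z',\qquad D_S\equiv P/P^2+Z,
\]
with $Z,Z'$ supported on $\cF$. For $F\in\cF$ we have $Z'\cdot F=-H\cdot F\le0$. We also have $Z\cdot F=(K_Y+C_S)\cdot F\le0$, since $F$ meets at most two other components of $C_S$. So $Z$ and $Z'$ are effective.

Thus $P$ is numerically an effective combination of visible curves, and hence nef. The second expression is then the Zariski decomposition of $D_S$, so $\vol(D_S)=1/P^2$. By the existence of log canonical models of surfaces \cite{Fuj12,Tan14}, $P$ is semiample and contracts $(Y,C_S)$ to a log canonical pair with ample log canonical divisor. This pair is admissible.
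\end{proof}

\begin{example}\label{ex:small}
One has $\lambda(x^2y)=2$ and $\lambda(x^2y,z^3y)=\lambda(x^2y,z^3t)=6$.
\end{example}

\section{Pairs $(X,B)$ with nonempty reduced $B$}
\label{sec:boundary}

\begin{proposition}\label{prop:small}
A positive set $S$ with one, two or three elements has $\lambda(S)\le2$, $6$ or $78$ respectively.
\end{proposition}

\begin{proof}
\emph{One element.} Up to renaming, it can be lowered to $x^2y$.

\smallskip\emph{Two elements.} Suppose that a letter occurs in both elements, with exponent $\ge2$ in one of them. Lemma~\ref{lem:deletion}, applied to the unit vector of this letter, gives $\lambda(S)\le2\cdot4-2=6$. Otherwise one element has an exponent $\ge3$ and the other has an exponent $\ge2$, each at a letter which is not shared. Then $S$ can be lowered to one of the two-element sets of Example~\ref{ex:small}.

\smallskip\emph{Three elements.} Choose $n$ in the definition of positivity with minimal support $I$. No nonzero $v$ supported on $I$ is annihilated by all three forms $\bar w$, since otherwise adding a multiple of $v$ to $n$ would shrink the support. In particular $I$ has at most three letters.

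Suppose that $I\subset\{x,y\}$, with $n_x\ge n_y$. Then each $w\in S$ has $w_x\ge2$ or $w_x+w_y\ge3$. Lemma~\ref{lem:deletion} with $T=S$ and $v=(3,2,0,0)$ gives $\lambda(S)\le36$.

Now let $I=\{x,y,z\}$. Let $v\ge0$ be integral and supported on $I$, with $1\le|v|\le3$. If all $\bar w(v)\ge0$, then one of them is $\ge1$, and Lemma~\ref{lem:deletion} gives $\lambda(S)\le6\cdot16-18=78$. So we may assume that for each such $v$ some $w\in S$ has $w\cdot v<|v|$.

For $v=(1,1,0,0)$ this gives an element with $w_x+w_y\le1$, and hence $w_z\ge2$. Permuting $x,y,z$ gives three distinct elements of this kind. Lower all exponents of $t$ to $1$. The set becomes standard, and it stays positive because $n_t=0$. By the test $v=(1,1,1,0)$, one of its elements is $x^2t$, after renaming. So we have reduced to
\[
S=\{x^2t,\ y^a\sigma(y),\ z^b\sigma(z)\}.
\]
Table~\ref{tab:three} lists, up to exchanging $y$ and $z$, the minimal $(a,b)$ with $\det G>0$. It also gives the solutions of \eqref{eq:system} and the resulting values of $\lambda$. None exceeds $78$, and monotonicity finishes the proof.
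\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
$\sigma(y),\sigma(z)$ & $\det G$ & $(a,b)$ & $(m_x,m_y,m_z)$ & $\lambda$\\ \hline
$t,t$ & $(a-2)(b-2)-4$ & $(3,7)$ & $(21,14,6)$ & 42\\
 & & $(4,5)$ & $(10,5,4)$ & 20\\
$t,x$ & $(a-2)(b-1)-2$ & $(3,4)$ & $(9,8,6)$ & 78\\
 & & $(4,3)$ & $(4,3,4)$ & 28\\
 & & $(5,2)$ & $(5,4,10)$ & 70\\
$t,y$ & $(a-2)(b-2)-2$ & $(3,5)$ & $(15,8,6)$ & 78\\
 & & $(4,4)$ & $(8,3,4)$ & 28\\
 & & $(5,3)$ & $(15,4,10)$ & 70\\
$x,x$ & $(a-1)(b-1)-1$ & $(2,3)$ & $(1,6,4)$ & 22\\
$x,y$ & $(a-1)(b-2)-1$ & $(2,4)$ & $(5,6,4)$ & 70\\
 & & $(3,3)$ & $(7,4,6)$ & 70\\
$z,y$ & $(a-2)(b-2)-1$ & $(3,4)$ & $(11,6,4)$ & 22
\end{tabular}
\smallskip
\caption{Minimal positive standard triples containing $x^2t$}
\label{tab:three}
\end{table}

\begin{theorem}\label{thm:78}
The minimal volume of an admissible pair with $B\ne0$ is $\frac1{78}$.
\end{theorem}

\begin{proof}
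The set $S$ of Lemma~\ref{lem:reduction} has at most three elements, so $\lambda(S)\le78$. By Lemma~\ref{lem:standard}, equality is attained for $S=\{x^2t,y^3t,z^4x\}$.
\end{proof}

\section{The six minima for surfaces with ample $K_X$}
\label{sec:min}

In this section $(X,0)$ is admissible, so $S$ consists of four edge vectors. View them as the edges of a multigraph on the vertices $x,y,z,t$. A nonzero term of $\det W$ matches each vertex with an edge through it. Hence every connected component has exactly one cycle, which leaves six cases, numbered as in \cite{AL19c}:
\begin{enumerate}
\item two disjoint double edges;
\item a double edge with two pendant edges at the same end;
\item a double edge with a pendant edge at each end;
\item a double edge with a tail of length two;
\item a triangle with a pendant edge;
\item a quadrilateral.
\end{enumerate}

For $w\in S$ define $m_w>0$ by $g_*E_w\equiv m_wK_X$. Pushing forward the divisor $\Gamma_v$ from the proof of Lemma~\ref{lem:reduction} gives
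\begin{equation}\label{eq:key}
\sum_{w\in S}m_w\,\bar w(v)=|v|\qquad\text{for all }v\in\bQ^4 .
\end{equation}
If $S$ is standard, taking unit vectors for $v$ shows that the $m_w$ solve \eqref{eq:system}.

\begin{lemma}\label{lem:large}
Assume that $\lambda(S)>5510$. Then:
\begin{enumerate}
\item $m_w>7$ and $m_w+m_{w'}>32$ for all distinct $w,w'\in S$.
\item For every $v\in\bZ^4$ with $1\le|v|\le7$, some $\bar w(v)$ is positive and some $\bar w(v)$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:key} we have $|v_T|=\sum_{w\in T}m_w$. If (1) fails, then Lemma~\ref{lem:deletion} and Proposition~\ref{prop:small} bound $\lambda(S)$ by
\[
78\cdot8^2-2\cdot7^2=4894\qquad\text{or}\qquad 6\cdot33^2-32^2=5510 .
\]
Part (2) follows from (1) and \eqref{eq:key}, since the $\bar w(v)$ are integers.
\end{proof}

\begin{lemma}\label{lem:pair}
Assume that $\lambda(S)>5510$. Suppose that two of the forms $\bar w$ vanish on $e,e'\in\bZ^4_{\ge0}$, where $|e|,|e'|\le7$ and neither support contains the other. Then the other two elements $w',w''$ of $S$ can be ordered so that
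\[
\bar w'(e)=\alpha,\quad \bar w''(e)=-\beta,\quad \bar w'(e')=-\gamma,\quad \bar w''(e')=\delta
\]
with positive integers $\alpha,\beta,\gamma,\delta$. Moreover $\kappa=\alpha\delta-\beta\gamma\ge1$, and
\[
r:=m_{w'}=\frac{\delta|e|+\beta|e'|}{\kappa},\qquad
s:=m_{w''}=\frac{\gamma|e|+\alpha|e'|}{\kappa}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:large}(2), $\bar w'$ and $\bar w''$ have opposite signs on $e$, and also on $e'$. The four forms are independent, so $v_{\{w',w''\}}$ is a combination of $e$ and $e'$. Since this vector is nonnegative, the condition on supports makes both coefficients nonnegative. The forms $\bar w',\bar w''$ equal $1$ on it, so neither is negative on both $e$ and $e'$. This gives the signs. The rest follows by solving \eqref{eq:key} for $v=e,e'$ and using $r>0$.
\end{proof}

Note that $\beta\le|e|$, and that $\beta\le|e|-1$ if $e$ has only one zero entry. The same holds for $\gamma$ and $e'$.

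\begin{proposition}\label{prop:top}
If $\lambda(S)>5510$, then $\lambda(S)$ is $5537$, $5871$ or $6351$. The last two values occur only in cases \textup{5} and \textup{6}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:large}(2) for $v=(1,1,1,1)$ gives an element of degree at most $3$. So $x^2y\in S$, after renaming. Since the sum of two elements has an entry $\ge3$, the set $S$ contains none of $z^2y,\ t^2y,\ z^2t,\ t^2z$. We apply Lemma~\ref{lem:large}(2) to two more vectors. It shows that $S$ meets each of the following lists, written up to exchanging $z$ and $t$:
\begin{align*}
w\cdot(2,1,1,1)\le4:&\qquad y^2x,\ z^2x,\ y^2z,\ z^3y,\ z^3t,\ y^3z;\\
w\cdot(2,2,1,1)\le5:&\qquad x^2z,\ z^3t^2,\ z^2x,\ y^2z,\ z^3y,\ z^3t,\ z^3x,\ z^4t.
\end{align*}
The pair $\{x^2y,y^2z\}$ is a renaming of $\{z^2x,x^2y\}$. So we may assume that, besides $x^2y$, the set $S$ contains
\begin{enumerate}
\item[(a)] one of $y^2x,\ x^2z,\ z^3t^2$; or
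\item[(b)] $z^3y$; or
\item[(c)] one of $y^3z,\ y^3t$ together with one of $z^3x,\ z^4t$; or
\item[(d)] one of $z^2x,\ z^3t$.
\end{enumerate}
We show that (a), (b) and (c) are impossible, and then compute $\lambda(S)$ in (d). Recall that $r,s>7$ and $r+s>32$ in Lemma~\ref{lem:pair}.

\smallskip
(a) Take $e=(1,1,1,0)$. Take $e'=(1,1,0,1)$ for $y^2x$, and $e'=(1,0,0,1)$ for the other two. Then $\beta,\gamma\le2$, so $\alpha+\delta\le\alpha\delta+1\le\kappa+5$. Hence
\[
r+s\le3(\alpha+\beta+\gamma+\delta)/\kappa\le3(\kappa+9)/\kappa\le30 .
\]

\smallskip
(b) Take $e=(0,1,0,0)$ and $e'=(3,0,2,1)$. Then $\beta=1$ and $\gamma\le5$, so $\alpha\delta\le\kappa+5$. Also $r=(\delta+6)/\kappa$ and $s=\alpha r-1$. From $r>7$ we get $\kappa=1$ and $\delta\ge2$. Thus $\alpha\delta\le6$ and $\alpha\le3$, which gives
\[
r+s=(\alpha+1)(\delta+6)-1\le31 .
\]

\smallskip
(c) The three known elements form a standard set $S'$. Lemma~\ref{lem:standard} gives $\lambda(S')$, and the forms of $S'$ vanish on the vector $v$ shown:
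\[
\begin{array}{cccc}
S' & \text{solution of \eqref{eq:system} for }S' & \lambda(S') & v\\ \hline
x^2y,\ y^3z,\ z^3x & (7/3,\ 4/3,\ 5/3) & 140/9 & (7,5,4,3)\\
x^2y,\ y^3z,\ z^4t & (4,\ 4/3,\ 5/3) & 140/9 & (7,5,4,3)\\
x^2y,\ y^3t,\ z^3x & (3,2,3) & 24 & (5,4,3,2)\\
x^2y,\ y^3t,\ z^4t & (6,2,3) & 24 & (5,4,3,2)
\end{array}
\]
By \eqref{eq:key}, the fourth form takes a positive integer value on $v$. So Lemma~\ref{lem:deletion} bounds $\lambda(S)$ by $\frac{140}{9}\cdot20^2-2\cdot19^2<5501$ or by $24\cdot15^2=5400$.

\smallskip
(d) Take $e=(1,1,1,0)$ and $e'=(2,0,1,1)$. Then $\beta\le2$ and $\gamma\le3$. Using $4\alpha+3\delta\le4\alpha\delta+3$, we get
\[
32<r+s=\frac{4\alpha+3\delta+4\beta+3\gamma}{\kappa}\le4+\frac{(4\beta+3)(\gamma+1)}{\kappa}.
\]
This forces $\kappa=1$, $\beta=2$ and $\gamma\in\{2,3\}$. Then $\alpha\delta=2\gamma+1$ is prime, so
\begin{align*}
\gamma=2:&\qquad (r,s)=(23,10)\ \text{ or }\ (11,26),\\
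\gamma=3:&\qquad (r,s)=(29,13)\ \text{ or }\ (11,37).
\end{align*}
Since $w''\cdot e=1$, we have $w''=t^b\sigma(t)$. The vector $w'$ satisfies
\[
w'_x+w'_y+w'_z=\alpha+3,\qquad 2w'_x+w'_z+w'_t=4-\gamma .
\]
If $\gamma=3$, then $w'=y^az$ or $y^at$. If $\gamma=2$, then $w'=y^ax$: the alternatives $y^az^2$ and $y^at^2$ are not edge vectors, because $\alpha+3$ is even.

So $S$ is standard, with $m_y=r$ and $m_t=s$. Equation \eqref{eq:key} for $v=(1,0,1,0)$ and $v=(1,0,0,0)$ gives
\[
m_z=2+\epsilon_yr+\epsilon_ts,\qquad m_x=1+\sum_{i\ne x,\ i\not\to x}m_i,
\]
where $\epsilon_i=1$ if $\sigma(i)\in\{x,z\}$ and $\epsilon_i=2$ otherwise. Substituting in Lemma~\ref{lem:standard} gives $\lambda(S)$:
\[
\begin{array}{c|ccc}
\text{if }z^2x\in S & t\to x & t\to z & t\to y\\
\text{if }z^3t\in S & t\to z & t\to x & t\to y\\ \hline
y\to x & Q_5 & Q_4 & Q_4\\
y\to z & Q_3 & Q_2 & Q_1\\
y\to t & Q_3 & Q_1 & Q_2
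\end{array}
\]
The polynomials $Q_j$, and their values at the two relevant pairs $(r,s)$, are
\[
\begin{array}{lrr}
Q_1=(2+r+2s)(3+3r+s) & \qquad5871 & 6351\\
Q_2=(1+r+s)(6+3r+2s) & 5117 & 5537\\
Q_3=6+9r+4s+3r^2+3rs & 3973 & 1837\\
Q_4=6+3r+8s+2rs+2s^2 & 815 & 2171\\
Q_5=6+3r+4s & 115 & 143
\end{array}
\]
For instance, for $x\to y\to t\to z\to x$ we have $m_x=1+r+s$ and $m_z=2+2r+s$, so $\lambda(S)=(1+m_x+m_t)(1+m_y+m_z)=Q_1$. Each of the four graphs giving $Q_1$ contains a triangle or a quadrilateral.
\end{proof}

\begin{theorem}\label{thm:min}
In the six cases, the minima of $K_X^2$ are those of Table~\ref{tab:min}. The minimal volume of an admissible pair is $\frac1{6351}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccll}
Case & Min $K_X^2$ & Attained at $S$ & $(m_x,m_y,m_z,m_t)$\\ \hline
1 & $1/143$ & $x^2y,\ y^7x,\ z^3t,\ t^4z$ & $(66,11,39,26)$\\
2 & $1/143$ & $x^2y,\ y^7x,\ z^2x,\ t^3x$ & $(1,11,39,26)$\\
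3 & $1/5537$ & $x^2y,\ y^{10}t,\ z^3t,\ t^5y$ & $(147,11,98,37)$\\
4 & $1/5537$ & $x^2y,\ y^{10}t,\ z^2x,\ t^5y$ & $(49,11,98,37)$\\
5 & $1/6351$ & $x^2y,\ y^9z,\ z^2x,\ t^5y$ & $(49,11,87,37)$\\
6 & $1/6351$ & $x^2y,\ y^{10}t,\ z^2x,\ t^4z$ & $(49,11,61,37)$
\end{tabular}
\smallskip
\caption{The six minima}
\label{tab:min}
\end{table}

\begin{proof}
By Lemma~\ref{lem:standard}, the sets in the table come from admissible surfaces with the stated volumes. Proposition~\ref{prop:top} gives the lower bounds in cases 3--6. Together with Theorem~\ref{thm:78}, it also gives the last assertion.

It remains to show that $\lambda(S)\le143$ in cases 1 and 2. We may assume that every $f$-exceptional $(-1)$-curve is a survivor, since otherwise we can blow it down. In case 1 let the double edges be $xy$ and $zt$. Then $L_x,L_z,L_y,L_t$ form a cycle contracted by $g$. In case 2 let the edges be $xy$ (twice), $xz$ and $xt$. Then $L_y,L_z,L_t$ form such a cycle.

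A log canonical surface singularity with a cycle in its resolution is a cusp \cite[Thm.~4.7]{KM98}. So any chain of contracted curves hanging from the cycle results from blowups, and contains a $(-1)$-curve. By the choice of $Y$ there is no such chain. Hence each line $L_i$ of the cycle meets a survivor, whose weight vector must then be $i^{a_i}\sigma(i)$.

In case 1 this says that $S=\{x^{p+1}y,\ y^{q+1}x,\ z^{p'+1}t,\ t^{q'+1}z\}$.

In case 2 the set $S$ contains $y^{q+1}x$, $z^{p'}x$ and $t^{q'}x$. By positivity, each of $(q+1)n_y$, $p'n_z$, $q'n_t$ exceeds $n_y+n_z+n_t$. Therefore $\frac1{q+1}+\frac1{p'}+\frac1{q'}<1$. The fourth element has $w_x\ge2$, by \eqref{eq:key} for $v=(1,0,0,0)$. Lower it to $x^2y$ and put $p=1$. The inequality just found ensures that \eqref{eq:system} has a positive solution, in which $m_x=1$.

Put $A=\frac1p+\frac1q$ and $A'=\frac1{p'}+\frac1{q'}$. In both cases, solving \eqref{eq:system} gives $AA'<1$ and
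\[
\lambda(S)\le\frac{(1+A)(1+A')}{1-AA'}=\frac{(1+1/A)(1+A')}{1/A-A'} .
\]
This bound is symmetric and increasing in $A$ and $A'$. We may assume $A'<1$, so that $A'\le\frac56$. If $A\le\frac76$, the bound is at most $143$. Otherwise $1/A=1-\frac1j$ for an integer $j\le6$. A sum of three unit fractions which is less than $1$ is at most $\frac{41}{42}$, so $1/A-A'\ge\frac1{42}$. The bound is then at most $42\cdot(11/6)^2<143$.
\end{proof}

\section{Limit points of volumes}
\label{sec:limit}

\begin{theorem}\label{thm:limit}
The smallest limit point of the volumes of admissible pairs is $\frac1{78}$. It is a limit of volumes of admissible pairs with $B=0$.
\end{theorem}

\begin{proof}
Let $a\ge7$ and $u=7/(a-6)$. For $S=\{x^2t,\ y^3t,\ z^4x,\ t^az\}$, the system \eqref{eq:system} has the solution $m=(9+8u,\ 8+7u,\ 6+5u,\ u)$. By Lemma~\ref{lem:standard} we get admissible surfaces with
\[
1/K_X^2=(6+5u)(13+12u),
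\]
and this decreases strictly to $78$ as $a\to\infty$.

Conversely, consider a sequence of admissible pairs with distinct volumes converging to a number below $\frac1{78}$. By Theorem~\ref{thm:78} we may assume that $B=0$. After passing to a subsequence and reordering rows, all entries of the weight matrices $W_j$ are nondecreasing in $j$, and some entry of the last row $w^4_j$ tends to infinity.

Choose $n$ showing that the first set $S_1$ is positive, and perturb it so that all $n_i>0$. The same $n$ works for every $S_j$, and $\bar w^4_j(n)\to\infty$. Apply Lemma~\ref{lem:deletion} to $T=\{w^4_j\}$ and $v_j=n/\bar w^4_j(n)$. With Proposition~\ref{prop:small} it gives
\[
\lambda(S_j)\le78\,(1+|v_j|)^2\longrightarrow78,
\]
a contradiction.
\end{proof}

\end{document}
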